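\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand\al{\alpha}
\newcommand\ve{\varepsilon}
\newcommand\A{\mathbf A}
\newcommand\B{\mathbf B}
\newcommand\U{\mathbf U}
\newcommand\V{\mathbf V}
\newcommand\M{\mathbf M}
\newcommand\Z{\mathbf Z}
\newcommand\Q{\mathbf Q}
\newcommand\C{\mathbf C}
\newcommand\F{\mathbf F}
\newcommand\kk{\mathbf k}
\newcommand\ii{\mathbf i}
\newcommand\CC{\mathcal C}
\newcommand\ul{\underline}
\newcommand\Res{\operatorname{Res}}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Wodd{W^{\mathrm{odd}}}
\newcommand\para[1]{\par\medskip\textbf{#1}\ }
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\renewcommand\labelenumi{(\roman{enumi})}

\begin{document}
\title{Diagram anti-automorphisms and quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\U_q^-$ be the negative part of a quantum group of symmetrizable type, with canonical basis $\B$. For an admissible diagram automorphism of prime power order, the fixed part of $\U_q^-$ modulo orbit sums is known to be the folded quantum group reduced modulo $p$. We extend this theorem to the remaining symmetries of $(\U_q^-,\B)$, which are anti-automorphisms. For every anti-involution $\tau$ preserving $\B$, the corresponding quotient is the reduction modulo $2$ of an explicit multiplicity free sum of irreducible modules over the Enomoto--Kashiwara algebra. For Kashiwara's involution, the summands are irreducible $\U_{q^2}(\mathfrak g)$-modules with highest weights of the form $w\rho/2-\rho$. In the symmetric admissible case we also lift the $\tau$-fixed part of $\B$ to a basis in characteristic zero.
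\end{abstract}
\maketitle

\section*{Introduction}

\para{0.1.}
Let $X=(I,(\ ,\ ))$ be a Cartan datum of any symmetrizable type, with $I$ finite, and let $\mathfrak g$ be its Kac--Moody algebra. We write $\U_q^-$ for the negative part of $\U_q(\mathfrak g)$, ${}_\A\U_q^-$ for its integral form over $\A=\Z[q,q^{-1}]$, and $\B$ for the canonical basis. Suppose that a linear map $\gamma$ permutes $\B$, and that its order is a power of a prime $p$. Put $\A'=\F_p[q,q^{-1}]$ and ${}_{\A'}\U_q^-=\A'\otimes_\A{}_\A\U_q^-$. Let $\V_q(\gamma)$ be the $\gamma$-fixed part of ${}_{\A'}\U_q^-$, divided by the span of the sums over the nontrivial $\gamma$-orbits in $\B$. The set $\B^\gamma$ of fixed elements gives an $\A'$-basis of $\V_q(\gamma)$.

Let $\sigma$ be a diagram automorphism which is admissible, that is, distinct vertices of an orbit are not joined. The orbits $\eta$ form a Cartan datum $\ul X$, and $\ul f_\eta^{(a)}\mapsto\prod_{i\in\eta}f_i^{(a)}$ defines an isomorphism of algebras
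\begin{equation*}\tag{0.1.1}
{}_{\A'}\ul\U_q^-\simeq\V_q(\sigma).
\end{equation*}
Shoji and Zhou [SZ1] discovered this in finite type and in some affine types, and used it to recover Lusztig's bijection between $\B^\sigma$ and the canonical basis of $\ul\U_q^-$. It was extended to affine types in [SZ2], and to all Kac--Moody types by Ma, Shoji and Zhou [MSZ1, Thm.~3.4]. Non-admissible automorphisms in finite and affine types are studied in [MSZ2], and a version for KLR algebras in [MSZ3].

\para{0.2.}
These results concern only one kind of symmetry of $\B$. Let $*$ be the anti-automorphism of $\U_q^-$ which fixes all $f_i$. The automorphisms and anti-automorphisms of $\U_q^-$ preserving $\B$ are exactly the maps $\sigma$ and $\sigma\circ*$, where $\sigma$ is a diagram automorphism (Lemma 2.9). The purpose of this paper is to prove the counterpart of (0.1.1) for the maps $\sigma\circ*$. Unless $\U_q^-$ is commutative, they have even order, so from now on $p=2$.

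The essential case is that of an involution. Let $\theta$ be a diagram automorphism with $\theta^2=1$. It may be trivial, and it need not be admissible. Put
\[
\tau=\theta\circ*,\qquad \V_q=\V_q(\tau)=\Ker(1+\tau)/\operatorname{Im}(1+\tau),
\]
where $1+\tau$ acts on ${}_{\A'}\U_q^-$. The product of $\U_q^-$ does not descend to $\V_q$. What does descend is the operation $x\star y=x\,y\,\tau(x)$, so the folded object will be a module.

\para{0.3.}
Let $Q$ be the root lattice, $Q_+$ its positive cone and $Q^\theta$ the $\theta$-fixed part of $Q$. Put $q_i=q^{(\al_i,\al_i)/2}$ and
\[
\beta_i=\al_i+\al_{\theta(i)},\qquad t_i(\nu)=q^{-2(\al_i,\nu)-(\al_i,\al_{\theta(i)})}\quad(\nu\in Q^\theta).
\]
Let $\kk$ be $\Q(q)$ or $\F_2(q)$. A \emph{$\theta$-module} is a $\kk$-vector space $N=\bigoplus_{\nu\in Q^\theta}N_\nu$ with operators $F_i,E_i$ of degrees $\beta_i,-\beta_i$ such that
\begin{equation*}\tag{0.3.1}
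E_iF_j-q^{-2(\al_i,\al_j)}F_jE_i=\delta_{ij}-\delta_{\theta(i),j}\,t_i(\nu)\qquad\text{on }N_\nu .
\end{equation*}
We require that the $N_\nu$ are finite dimensional, and vanish outside a finite union of cones $\mu+Q_+$. Formula (0.3.1) is the commutation relation of the algebra of Enomoto and Kashiwara [EK], with parameter $q^2$ and with their $T_i$ acting by $-t_i(\nu)$. For $\mu\in Q^\theta$ there is a unique irreducible $\theta$-module $L_\kk(\mu)$ generated by a vector of degree $\mu$ killed by all $E_i$. We put $F_i^{(a)}=F_i^a/[a]^!_{q_i^2}$.

Let $h_i$ be the simple coroots, and choose $\rho$ with $\langle h_i,\rho\rangle=1$. Consider the subgroup of the Weyl group generated by the $s_i$ with $\theta(i)=i$. Let $\Wodd$ be the set of its elements $w$ such that every positive coroot made negative by $w$ has odd height. We define a $\theta$-module in characteristic zero by
\[
\M=\bigoplus_{w\in\Wodd}L_{\Q(q)}(\rho-w\rho).
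\]
Let ${}_ir$ and $r_i$ be the left and right skew derivations of $\U_q^-$ (see 1.1). Our main result is the following.

\begin{stmt}{Theorem 0.4}
Let $X$ and $\theta$ be arbitrary. Define operators on $\V_q$ by $F_i^{(a)}y=f_i^{(a)}\star y$ and $E_iy={}_ir\,r_{\theta(i)}(y)$.
\begin{enumerate}
\item For $\kk=\F_2(q)$, the space $\kk\otimes_{\A'}\V_q$ is a $\theta$-module, and it is isomorphic to $\bigoplus_{w\in\Wodd}L_\kk(\rho-w\rho)$.
\item $\M$ has a graded $\A$-form ${}_\A\M$, stable under all $E_i$ and $F_i^{(a)}$, with an isomorphism
\begin{equation*}\tag{0.4.1}
\A'\otimes_\A{}_\A\M\simeq\V_q
\end{equation*}
which respects the grading and these operators.
\item If $\theta$ fixes no vertex, then $\M=L_{\Q(q)}(0)$, and ${}_\A\M$ is generated under the $F_i^{(a)}$ by a vector of degree $0$.
\end{enumerate}
\end{stmt}

\para{0.5.}
Take $\theta=1$, so that $\tau$ is Kashiwara's involution. Consider the irreducible $\U_{q^2}(\mathfrak g)$-module of highest weight $-(\rho+\mu)/2$, and give degree $\nu$ to the weight $-(\rho+\nu)/2$. Then $K_i^2$ acts by $t_i(\nu)$, and the operators $F_i=f_i$, $E_i=(q_i^{-2}-q_i^2)K_ie_i$ satisfy (0.3.1). So this module is $L_{\Q(q)}(\mu)$.

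Theorem 0.4 therefore says that \emph{the $*$-fixed elements of $\B$ form a basis of the reduction modulo $2$ of the sum of the irreducible $\U_{q^2}(\mathfrak g)$-modules with highest weights $w\rho/2-\rho$, for $w\in\Wodd$.} In particular, folding the negative half produces a representation of the whole quantum group. For $A_1$ it is the $q$-oscillator representation. For $A_n$ it has $\binom{n+1}{\lfloor (n+1)/2\rfloor}$ summands, and for $A_1^{(1)}$ it has one summand for each element of the Weyl group.

In the symmetric case the basis $\B^\tau$ lifts to characteristic zero. In the next statement, $x\star m$ denotes the action of $x\in{}_\A\U_q^-$ on ${}_\A\M$ given by $q\mapsto q^2$ and $f_i^{(a)}\mapsto F_i^{(a)}$.

\begin{stmt}{Theorem 0.6}
Let $X$ be symmetric. Assume either that $(\al_i,\al_{\theta(i)})$ is even for all $i$ (for example, that $\theta$ is trivial or admissible), or that $\theta$ fixes no vertex. Then ${}_\A\M$ can be chosen to have an $\A$-basis $\{\ul b\mid b\in\B^\tau\}$, a bar involution commuting with the $F_i^{(a)}$, and a symmetric $\Z((q))$-valued form with $(F_im,m')=(1-q_i^4)^{-1}(m,E_im')$, such that the following hold.
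\begin{enumerate}
\item The isomorphism {\rm(0.4.1)} sends $\ul b$ to the class of $b$.
\item There are signs $s(b)$ such that $\overline{\ul b}=s(b)\ul b$ and $(\ul b,\ul b')\in s(b)\delta_{bb'}+q\Z[[q]]$. If $\theta$ fixes no vertex, then all $s(b)=1$, and the $\pm\ul b$ are exactly the bar invariant $m\in{}_\A\M$ with $(m,m)\in1+q\Z[[q]]$.
\item Let $b_1\in\B$ and $b,b'\in\B^\tau$. Let $c$ be the coefficient of $q^kb'$ in $b_1b\,\tau(b_1)$, and $\ul c$ the coefficient of $q^k\ul b'$ in $b_1\star\ul b$. Then $\ul c\equiv c\pmod 2$ and $|\ul c|\le c$.
\end{enumerate}
\end{stmt}

Part (iii) corresponds to the congruence in [SZ1, Thm.~0.10]. Anti-automorphisms of higher order reduce to involutions.

\begin{stmt}{Corollary 0.7}
Let $\gamma=\sigma\circ*$, where $\sigma$ is a diagram automorphism of $2$-power order and $\sigma^2$ is admissible. Let $\ul X$ be the folding of $X$ by $\sigma^2$, and let ${}_\A\ul\M$ be attached to $\ul X$ and the involution induced by $\sigma$. Then $\A'\otimes_\A{}_\A\ul\M\simeq\V_q(\gamma)$, where $F_\eta^{(a)}$ acts on $\V_q(\gamma)$ by $y\mapsto xy\gamma(x)$ with $x=\prod_{i\in\eta}f_i^{(a)}$.
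\end{stmt}

Together with (0.1.1), this determines $\V_q(\gamma)$ for every symmetry $\gamma$ of $(\U_q^-,\B)$ of prime power order, provided that $\gamma$ or, for an anti-automorphism, $\gamma^2$ is admissible.

\para{Remark 0.8.}
For the pairs $(X,\theta)$ not covered by Theorem 0.6, Theorem 0.4 gives a basis of $\A'\otimes_\A{}_\A\M$ indexed by $\B^\tau$, but we do not know whether it lifts to a basis as in Theorem 0.6 (ii). Also, our proofs are not elementary in the sense of [SZ1]. They use the existence of $\B$ and the categorification by KLR algebras, and Theorem 0.6 uses [VV1], [R2].

\para{0.9.}
For Hecke algebras, Bonnaf\'e [B] studied the quotient by orbit sums for a diagram automorphism. The anti-automorphism case corresponds there to the module of twisted involutions of Lusztig and Vogan [LV], whose reduction modulo $2$ is treated in [L2]. One may regard $\M$ as an analogue of that module.

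For $\theta$ without fixed vertices, Enomoto [E] and Varagnolo and Vasserot [VV2] constructed canonical bases of Enomoto--Kashiwara modules from quivers with involution. Young [Y] showed that Hall modules of self-dual quiver representations are sums of such modules, and decomposed them for quivers of finite type. To our knowledge, the relation with the $\tau$-fixed part of $\U_q^-$ and of $\B$ is new.

We borrow two techniques. The Grothendieck group in Section 2 is modelled on those for automorphisms in [L1] and [Mc]. The half-integral powers of $F_i$ in Section 4 are a form of Mathieu's twisted localization [M].

\section{The quotient $\V_q$ as a module}

\para{1.1.}
We put $a_{ij}=\langle h_i,\al_j\rangle$, and grade $\U_q^-$ by $Q_+$ with $|f_i|=\al_i$. We use the following structures from [L1, 1.2], with $q=v^{-1}$. The coassociative map $r:\U_q^-\to\U_q^-\otimes\U_q^-$ sends $f_i$ to $f_i\otimes1+1\otimes f_i$, and is multiplicative for the product
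\[
(x_1\otimes x_2)(y_1\otimes y_2)=q^{-(|x_2|,|y_1|)}x_1y_1\otimes x_2y_2 .
\]
The maps ${}_ir$ and $r_i$ satisfy ${}_ir(f_j)=r_i(f_j)=\delta_{ij}$ and
\begin{equation*}\tag{1.1.1}
\begin{aligned}
{}_ir(xy)&={}_ir(x)y+q^{-(\al_i,|x|)}x\,{}_ir(y),\\
r_i(xy)&=x\,r_i(y)+q^{-(\al_i,|y|)}r_i(x)y .
\end{aligned}
\end{equation*}
Each ${}_ir$ commutes with each $r_j$, and all these maps preserve the integral forms. The standard symmetric form is $\Z((q))$-valued on ${}_\A\U_q^-$, and
\[
(f_ix,y)=(1-q_i^2)^{-1}(x,{}_ir(y)),\qquad (xf_i,y)=(1-q_i^2)^{-1}(x,r_i(y)).
\]
The map $\tau$ preserves the form, and $\tau\circ{}_ir=r_{\theta(i)}\circ\tau$. One obtains $r(\tau(x))$ from $r(x)$ by exchanging the two factors and applying $\tau$ to each.

\para{1.2.}
The canonical basis is stable under $\tau$, and $(b,b')\in\delta_{bb'}+q\Z[[q]]$ for $b,b'\in\B$. Let $\ve_i(b)$ and $\ve_i^*(b)$ be the largest integers $a$ such that $b\in f_i^a\U_q^-$ and $b\in\U_q^-f_i^a$, respectively. We need two further facts. For the first see [K1] and [L1, 14.3, 14.4]. For the second see [KS, Prop.~3.2.3] and [TW, Prop.~1.4, Cor.~1.5].

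\medskip\noindent
(1.2.1) The space $f_i^a\U_q^-$ is spanned by the $b$ with $\ve_i(b)\ge a$. There is a bijection $b\mapsto b'$ from $\{\ve_i=0\}$ to $\{\ve_i=a\}$ such that $f_i^{(a)}b\equiv b'$ modulo $f_i^{a+1}\U_q^-$. The same holds for right multiplication and $\ve_i^*$.

\medskip\noindent
(1.2.2) Call a connected component of $\B$ under the crystal operators $\tilde f_i,\tilde f_i^*$ an $i$-class. An $i$-class has a unique element of lowest degree $\nu_0$, and $n=-\langle h_i,\nu_0\rangle\ge0$. For $d\ge0$, the map $(\ve_i,\ve_i^*)$ is a bijection from its elements of degree $\nu_0+d\al_i$ onto the set of pairs $(a,a')$ with $0\le a,a'\le d$ and $a+a'=\max(d,2d-n)$.

\medskip
In particular $\ve_i(b)+\ve_i^*(b)\ge\langle h_i,|b|\rangle$. Note also that $\ve_i(b)=\ve^*_{\theta(i)}(b)$ for $b\in\B^\tau$. The next lemma holds for any homogeneous $\tau$-stable basis satisfying (1.2.1).

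\begin{stmt}{Lemma 1.3}
Assume that $j=\theta(i)\ne i$. Let $b\in\B^\tau$ and $a=\ve_i(b)$. Then there is $b_0\in\B^\tau$ such that, in the expansion of $f_i^{(a)}b_0f_j^{(a)}-b$, every $\tau$-fixed basis element has $\ve_i>a$.
\end{stmt}

\begin{proof}
The space $\U_q^-f_j^c$ is spanned by basis elements, and is stable under ${}_ir$ and under left multiplication by $f_i$. If $b_1\mapsto b_1'$ is the bijection in (1.2.1), then $({}_ir)^ab_1'$ is congruent to a nonzero multiple of $b_1$ modulo $f_i\U_q^-$. It follows that this bijection preserves $\ve_j^*$. Similarly, the bijection for right multiplication by $f_j^{(a)}$ preserves $\ve_i$.

Composing the two, we find a unique $b_0$ with $\ve_i(b_0)=\ve_j^*(b_0)=0$ and
\[
f_i^{(a)}b_0f_j^{(a)}\equiv b\mod f_i^{a+1}\U_q^-+\U_q^-f_j^{a+1}.
\]
These conditions are $\tau$-invariant, so $\tau(b_0)=b_0$. A fixed basis element in the error term has $\ve_i=\ve_j^*>a$.
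\end{proof}

\para{1.4.}
For $x\in{}_{\A'}\U_q^-$, the map $y\mapsto xy\tau(x)$ commutes with $\tau$, and so acts on $\V_q$. If $y$ is $\tau$-fixed, then
\[
xy\tau(x')+x'y\tau(x)=(1+\tau)(xy\tau(x')).
\]
Hence the action is additive in $x$. Since $c(q)^2=c(q^2)$ in $\A'$, the operation $\star$ makes $\V_q$ a module over ${}_{\A'}\U_q^-$ in which $q$ acts as $q^2$. The map $E_i={}_ir\,r_{\theta(i)}$ also commutes with $\tau$, and acts on $\V_q$.

If $y$ is $\tau$-fixed, then $(y,x+\tau(x))=0$ in characteristic $2$. So the form descends to $\V_q$. It is nondegenerate, because $\B^\tau$ is almost orthonormal, and it satisfies
\begin{equation*}\tag{1.4.1}
(F_iy,y')=(1-q_i^4)^{-1}(y,E_iy').
\end{equation*}

\begin{stmt}{Proposition 1.5}
The operators $E_i,F_j$ on $\V_q$ satisfy {\rm(0.3.1)}.
\end{stmt}

\begin{proof}
Write $i'=\theta(i)$ and $j'=\theta(j)$, and let $y$ be $\tau$-fixed of degree $\nu$. By (1.1.1),
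\[
r_{i'}(f_jyf_{j'})=\delta_{ij}f_iy+q^{-(\al_i,\al_j)}f_jr_{i'}(y)f_{j'}+\delta_{i'j}\,q^{-(\al_i,\nu+\al_{i'})}yf_i .
\]
Applying ${}_ir$, we obtain
\[
E_iF_jy=q^{-2(\al_i,\al_j)}F_jE_iy+\bigl(\delta_{ij}+\delta_{i'j}t_i(\nu)\bigr)y+z+\tau(z),
\]
where $z=\delta_{ij}q_i^{-2}f_i\,{}_ir(y)+\delta_{i'j}q^{-(\al_i,\nu+\al_{i'})}{}_ir(y)f_i$. The term $z+\tau(z)$ vanishes in $\V_q$.
\end{proof}

\para{1.6.}
We next discuss $\theta$-modules over either field $\kk$. For such a module $N$, put
\[
H=\bigcap_i\Ker E_i,\qquad D=\sum_iF_iN .
\]
Let $\Delta(\mu)$ be the $\theta$-module whose basis consists of all words in the $F_j$ applied to a vector $\phi$ of degree $\mu$. The $E_i$ act by $E_i\phi=0$ and (0.3.1). Its irreducible quotient is $L(\mu)=L_\kk(\mu)$, in which $H=\kk\phi$. As in [Ka, 9.6, 9.7], every $\theta$-module has composition multiplicities $m_\mu\ge0$, and $\dim N_\nu=\sum_\mu m_\mu\dim L(\mu)_\nu$.

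The $F_j$ satisfy the Serre relations with parameter $q^2$ on $L(\mu)$ (compare [EK, Prop.~2.11]). Indeed, extend the scalars of ${}_\A\U_q^-$ to $\kk$ by $q\mapsto q^2$, and give $x$ the degree $\mu+|x|+\theta|x|$. Let $F_j$ be left multiplication by $f_j$, and put
\[
E_ix={}_ir(x)-t_i(\mu)\,q^{-2(\al_i,|x|-\al_{\theta(i)})}r_{\theta(i)}(x).
\]
By (1.1.1) this is a $\theta$-module generated by $1$, so it has $L(\mu)$ as a quotient.

\para{1.7.}
Assume that $\theta(i)=i$, and put $v=q_i^2$. Let $y\in N_\nu$ with $E_iy=0$, and let $n=-\langle h_i,\nu\rangle$. Since $t_i(\nu+2k\al_i)=v^{n-1-4k}$, induction on $a$ gives
\begin{equation*}\tag{1.7.1}
E_iF_i^ay=\frac{(1-v^{-2a})(1-v^{n+1-2a})}{1-v^{-2}}\,F_i^{a-1}y .
\end{equation*}

We call a pair $(i,\nu)$ \emph{even} if $\theta(i)=i$ and $\langle h_i,\nu\rangle$ is even. As $\langle h_i,\beta_j\rangle=2a_{ij}$, the degrees $\nu$ for which $(i,\nu)$ is even form a direct summand of $N$. On this summand the coefficient in (1.7.1) is nonzero for all $a\ge1$. By induction on the order of nilpotency of $E_i$, the summand is $\bigoplus_{a\ge0}F_i^a\Ker E_i$, and $F_i$ is injective on it. Put
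\[
\partial_i(N,\nu)=\dim N_\nu-\dim N_{\nu-2\al_i}.
\]
For an even pair we then have $\partial_i(N,\nu)=\dim(N_\nu\cap\Ker E_i)\ge0$.

Put $s_i\circ\nu=\rho-s_i(\rho-\nu)=\nu+(1-\langle h_i,\nu\rangle)\al_i$. If $(i,\nu)$ is even, so is $(i,s_i\circ\nu)$. Let $\CC=\{\rho-w\rho\mid w\in\Wodd\}$. The inversion sets of $w$ and $s_iw$ differ by the single coroot $\pm w^{-1}h_i$, whose height is odd exactly when $\langle h_i,\rho-w\rho\rangle$ is even. Therefore:

\medskip\noindent
(1.7.2) $\CC$ is the smallest subset of $Q^\theta$ which contains $0$ and is stable under $\nu\mapsto s_i\circ\nu$ for even pairs $(i,\nu)$.

\begin{stmt}{Lemma 1.8}
If $(i,\mu)$ and $(i,\nu)$ are even, then $\partial_i(L(\mu),\nu)=\partial_i(L(s_i\circ\mu),s_i\circ\nu)$.
\end{stmt}

We postpone the proof to Section 4. The lemma leads to a criterion, which we shall apply in both characteristics.

\begin{stmt}{Proposition 1.9}
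Let $N$ be a $\theta$-module over $\kk$, with degrees in $Q_+$ and with $\dim N_0=1$. Assume the following.

{\rm(a)} $\dim H_\nu=\dim N_\nu/D_\nu$ for all $\nu$.

{\rm(b)} $\partial_i(N,\nu)=\partial_i(N,s_i\circ\nu)$ for all even pairs $(i,\nu)$.

{\rm(c)} If $\nu\ne0$ and $H_\nu\ne0$, then $\langle h_i,\nu\rangle>0$ for some even pair $(i,\nu)$.

\noindent Then $N\simeq\bigoplus_{\mu\in\CC}L(\mu)$.
\end{stmt}

\begin{proof}
Fix $i$ with $\theta(i)=i$, and consider only even pairs. By (b) and Lemma 1.8,
\[
\sum_\mu m_\mu\,\partial_i(L(\mu),\nu)=\sum_\mu m_{s_i\circ\mu}\,\partial_i(L(\mu),\nu).
\]
Both families of coefficients are supported in $Q_+$, since $m_\mu\le\partial_i(N,\mu)=\partial_i(N,s_i\circ\mu)$. The function $\partial_i(L(\mu),\cdot)$ is supported in $\mu+Q_+$ and takes the value $1$ at $\mu$. By triangularity,
\begin{equation*}\tag{1.9.1}
m_\mu=m_{s_i\circ\mu}\qquad\text{whenever $(i,\mu)$ is even.}
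\end{equation*}
As $m_0=1$, it follows from (1.7.2) that $m_\mu=1$ on $\CC$.

We now prove, by induction on the height of $\nu$, that $N_\nu=H_\nu\oplus D_\nu$ and $m_\nu=\dim H_\nu$, and that $m_\nu=0$ if $\nu\notin\CC$. This is clear for $\nu=0$. Let $N'$ be the submodule generated by the $H_\mu$ with $\mu$ of smaller height than $\nu$. By induction it contains all the corresponding $N_\mu$, and so $N'_\nu=D_\nu$.

Consider the surjection $\bigoplus\Delta(\mu)\otimes H_\mu\to N'$. Since $H_\mu\cap D_\mu=0$, its kernel lies in the span of the nonempty words. Hence the kernel projects to a proper submodule of each copy of $\Delta(\mu)$, and we obtain a surjection
\[
N'\to\bigoplus L(\mu)\otimes H_\mu
\]
whose kernel $N''$ is contained in $D$. A homogeneous element of $N''$ of least height lies in $H\cap D$. So $N''$ vanishes below the height of $\nu$, and $N''_\nu\subset H_\nu\cap D_\nu$. The reverse inclusion holds because the target has no nonzero vector of degree $\nu$ killed by all $E_i$. Counting dimensions and using (a), we find
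\begin{equation*}\tag{1.9.2}
m_\nu=\dim H_\nu+\dim(H_\nu\cap D_\nu).
\end{equation*}

Suppose that $\langle h_i,\nu\rangle>0$ for some even pair $(i,\nu)$. Then $s_i\circ\nu$ has smaller height. By (1.9.1) and induction, $m_\nu$ is $1$ or $0$ according as $\nu\in\CC$ or not. In either case (1.9.2) forces $H_\nu\cap D_\nu=0$. If there is no such pair, then $H_\nu=0$ by (c), and $m_\nu=0$ by (1.9.2). This completes the induction.

Finally, repeat the construction of $N'$ with all $H_\mu$. Then $N'=N$ and $N''=0$, which proves the proposition.
\end{proof}

\begin{stmt}{Proposition 1.10}
The $\theta$-module $\F_2(q)\otimes_{\A'}\V_q$ satisfies {\rm(a)}, {\rm(b)} and {\rm(c)}.
\end{stmt}

The proof is given in Section 3. Propositions 1.5, 1.9 and 1.10 together prove Theorem 0.4 (i).

\section{Integral forms and canonical bases}

\para{2.1.}
We use the KLR algebras $R(\nu)$ over $\C$, defined in [KL1], [KL2], [R1]. They depend on polynomials $Q_{ij}(u,u')=Q_{ji}(u',u)$, with $Q_{ii}=0$. We require
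\begin{equation*}\tag{2.1.1}
Q_{\theta(i)\theta(j)}=Q_{ij}.
\end{equation*}
For $i\ne j$ one may always take $Q_{ij}=u^{-a_{ij}}+u'^{-a_{ji}}$ if $a_{ij}\neq0$, and $Q_{ij}=1$ otherwise. Another choice will be made in 2.6.

Let $n$ be the height of $\nu$. The generators of $R(\nu)$ are the idempotents $e(\ii)$, for words $\ii=(i_1,\dots,i_n)$ of weight $\nu$, the dots $x_k$ and the crossings $\psi_k$. The elements $x_ke(\ii)$ and $\psi_ke(\ii)$ have degrees $(\al_{i_k},\al_{i_k})$ and $-(\al_{i_k},\al_{i_{k+1}})$. Besides the usual commutation rules, the following relations hold after right multiplication by $e(\ii)$:
\begin{gather*}
\psi_k^2=Q_{i_ki_{k+1}}(x_k,x_{k+1}),\qquad
\psi_kx_{k+1}-x_k\psi_k=x_{k+1}\psi_k-\psi_kx_k=\delta_{i_ki_{k+1}},\\
\psi_{k+1}\psi_k\psi_{k+1}-\psi_k\psi_{k+1}\psi_k=\delta_{i_ki_{k+2}}
\frac{Q_{i_ki_{k+1}}(x_k,x_{k+1})-Q_{i_ki_{k+1}}(x_{k+2},x_{k+1})}{x_k-x_{k+2}} .
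\end{gather*}
By (2.1.1), they are preserved by the map
\[
\iota:\ e(i_1,\dots,i_n)\mapsto e(\theta(i_n),\dots,\theta(i_1)),\quad x_k\mapsto x_{n+1-k},\quad\psi_k\mapsto-\psi_{n-k}.
\]
So $\iota:R(\nu)\to R(\theta\nu)$ is an isomorphism with $\iota^2=1$. It commutes with the anti-involution which fixes the generators. We use that anti-involution to turn a left module $P$ into a right module $P^t$, and to regard $P^\#=\Hom_R(P,R)$ as a left module.

By [KL1], [KL2], the Grothendieck group of finitely generated graded projective modules is ${}_\A\U_q^-$. The product is the induction $\circ$, restriction gives $r$, the duality $\#$ gives the bar involution, and $(P,P')$ is the graded dimension of $P^t\otimes_RP'$. The twist $\iota^*$ reverses products, and so induces $\tau$. The self-dual indecomposable projectives form a $\tau$-stable $\A$-basis $\mathbf P$. It satisfies (1.2.1); this is the dual form of the results on simple modules in [KL1, 3.2], which also hold in the setting of [KL2].

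\para{2.2.}
Let $\nu\in Q^\theta$. An \emph{equivariant} $R(\nu)$-module is a graded module $P$ with a linear involution $\varphi$ of degree $0$ such that $\varphi(ap)=\iota(a)\varphi(p)$. We call it \emph{induced} if it is of the form $P'\oplus\iota^*P'$, with $\varphi$ exchanging the summands.

By Clifford theory, the indecomposable equivariant projectives are, up to a shift of grading, of two kinds. For each $P\in\mathbf P^\tau$ there are two of them, $(P,\varphi_P)$ and $(P,-\varphi_P)$, and their sum is induced. The others are induced from the elements of $\mathbf P\setminus\mathbf P^\tau$.

Let $\mathcal M_\nu$ be the split Grothendieck group of equivariant projectives modulo the induced ones, and put $\mathcal M=\bigoplus_\nu\mathcal M_\nu$. It is a free $\A$-module with basis $[P,\varphi_P]$, for $P\in\mathbf P^\tau$. Since $\mathbf P$ is a $\tau$-stable basis, forgetting $\varphi$ gives an isomorphism
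\begin{equation*}\tag{2.2.1}
\A'\otimes_\A\mathcal M\simeq\V_q .
\end{equation*}

Let $P$ be an equivariant projective, and $Y$ an equivariant module whose grading is bounded below with finite dimensional pieces. Put
\[
(P,Y)=\sum_d\operatorname{tr}\bigl(\varphi\otimes\varphi,\ (P^t\otimes_RY)_d\bigr)\,q^d\in\Z((q)).
\]
This is additive on equivariant exact sequences, and vanishes if either argument is induced. It defines a symmetric form on $\mathcal M$. The trace of an involution is congruent to the dimension modulo $2$. So this form reduces to the form on $\V_q$, and in particular it is nondegenerate.

\para{2.3.}
For a projective $P'$ and an equivariant $P$, put $P'\star P=P'\circ P\circ\iota^*P'$, with the involution
\[
a\otimes p'\otimes p\otimes p''\longmapsto\iota(a)\otimes p''\otimes\varphi(p)\otimes p'.
\]
This operation is associative. It is additive in $P'$ modulo induced modules, and a shift of $P'$ by $1$ shifts the result by $2$. Hence ${}_\A\U_q^-$ acts on $\mathcal M$, with $q$ acting as $q^2$. We let $F_i^{(a)}$ be the action of $f_i^{(a)}$.

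Let $\Res_iP$ be the sum of the $e(\ii)P$ over the words of length at least $2$ which begin with $i$ and end with $\theta(i)$. For a projective $P$ of degree $\nu$, it is projective over $\C[x]\otimes R(\nu-\beta_i)\otimes\C[x']$, where $x,x'$ are the first and last dots. Put $E_iP=\Res_iP/(x,x')\Res_iP$. Choosing an equivariant section by averaging, we get
\[
\Res_iP\simeq\C[x,x']\otimes E_iP ,
\]
where the involution exchanges $x$ and $x'$. The graded trace of this exchange on $\C[x,x']$ is $(1-q_i^4)^{-1}$. Therefore
\begin{equation*}\tag{2.3.1}
(F_iP',P)=(P',\Res_iP)=(1-q_i^4)^{-1}(P',E_iP).
\end{equation*}
Under (2.2.1), the operators $F_i^{(a)}$ and $E_i$ reduce to those on $\V_q$.

\begin{stmt}{Proposition 2.4}
The operators $E_i,F_j$ on $\mathcal M$ satisfy {\rm(0.3.1)}.
\end{stmt}

\begin{proof}
Let $P$ have degree $\nu$, of height $n$. We apply the Mackey filtration to $\Res_iF_jP$ (see [KL1, Prop.~2.18]; the proof applies to any pair of parabolic subgroups). Its pieces are indexed by the double cosets of $S_1\times S_n\times S_1$ in $S_{n+2}$. The piece with minimal representative $d$ is generated by the product $\psi_d$ of crossings along a reduced expression of $d$. We filter by the length of $d$. This filtration is stable under the involution.

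A double coset is determined by which of the three factors of $R(\al_j)\circ P\circ R(\al_{\theta(j)})$ supply the first and the last strand. Write the factors as $l,m,r$. The involution exchanges $(l,m)$ with $(m,r)$, and $(r,m)$ with $(m,l)$. These pieces add up to induced modules. Three pieces remain.

The piece $(l,r)$ has $d=1$. It occurs only if $i=j$, and is $\C[x,x']\otimes P$.

The piece $(m,m)$ occurs only if $n\ge2$. Here $\psi_d=\psi_1\psi_{n+1}$ is fixed by $\iota$ and has degree $-2(\al_i,\al_j)$. So the piece is $F_j\Res_iP\simeq\C[x,x']\otimes F_jE_iP$, shifted by this degree.

The piece $(r,l)$ has $d=(1,n+2)$, of length $2n+1$. It occurs only if $j=\theta(i)$. The degree of $\psi_d$ is $-2(\al_i,\nu)-(\al_i,\al_{\theta(i)})$. Modulo lower terms of the filtration, $\psi_d$ commutes with $R(\nu)$, exchanges the two outer dots, and is independent of the reduced expression. In particular $\iota(\psi_d)\equiv(-1)^{2n+1}\psi_d$. So this piece is $\C[x,x']\otimes P$, shifted by the degree of $\psi_d$, with the opposite involution.

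Pair with an equivariant projective $P'$, and multiply by $1-q_i^4$. By (2.3.1) we obtain
\[
(P',E_iF_jP)=\delta_{ij}(P',P)+q^{-2(\al_i,\al_j)}(P',F_jE_iP)-\delta_{\theta(i),j}\,t_i(\nu)(P',P).
\]
The form is nondegenerate, and the proposition follows.
\end{proof}

\para{2.5.}
We prove Theorem 0.4 (ii) and (iii). By Proposition 2.4, $N=\Q(q)\otimes_\A\mathcal M$ is a $\theta$-module. We check the conditions of Proposition 1.9.

By (2.3.1), $H_\nu$ is the orthogonal complement of $D_\nu$ after extending scalars to $\Q((q))$. This gives (a). Condition (b) involves only dimensions, so it follows from (2.2.1) and Proposition 1.10. The rank of a matrix over $\A$ cannot increase modulo $2$. Hence, if $H_\nu\ne0$ for $N$, the same is true for $\F_2(q)\otimes\V_q$, and (c) follows from Proposition 1.10.

Thus $N\simeq\M$. We put ${}_\A\M=\mathcal M$, and (2.2.1) gives (ii).

Suppose that $\theta$ fixes no vertex, so that $\Wodd=\{1\}$. Let $P\in\mathbf P^\tau$ have nonzero degree. By (1.2.1), $a=\ve_i(P)>0$ for some $i$. Lemma 1.3, applied to $\mathbf P$, gives $P_0\in\mathbf P^\tau$ such that $F_i^{(a)}[P_0,\varphi_{P_0}]$ is $\pm[P,\varphi_P]$ plus a combination of basis elements with $\ve_i>a$. Now (iii) follows by induction on the height and descending induction on $\ve_i$.

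\para{2.6.}
We prove Theorem 0.6. Orient the pairs $\{i,j\}$ with $a_{ij}$ odd, and choose signs $\epsilon_i$, as follows.

If all $(\al_i,\al_{\theta(i)})$ are even, then $\theta$ flips no such pair. We take a $\theta$-invariant orientation and $\epsilon_i=1$. If instead $\theta$ fixes no vertex, we take an orientation such that $i\to j$ implies $\theta(j)\to\theta(i)$, and signs with $\epsilon_{\theta(i)}=-\epsilon_i$. For $i\ne j$ put
\[
Q_{ij}=\pm(\epsilon_iu-\epsilon_ju')^{-a_{ij}},
\]
with the minus sign exactly when $a_{ij}$ is odd and $i\to j$. Then $Q_{ij}(u,u')=Q_{ji}(u',u)$, and (2.1.1) holds.

After changing the signs of some generators, $R(\nu)$ is the KLR algebra of a quiver. By the theorem of Varagnolo--Vasserot and Rouquier [VV1], [R2], we have $\mathbf P=\B$. Write $P_b$ for the projective with class $b$. For $b\in\B^\tau$ put $\ul b=[P_b,\varphi_{P_b}]$. Then (i) is clear.

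For an equivariant projective $P$, give $P^\#$ the involution $g\mapsto\iota\circ g\circ\varphi$. This defines a bar involution on $\mathcal M$. It commutes with the $F_i^{(a)}$, because $\#$ commutes naturally with induction. Since $P_b$ is self-dual, $\overline{\ul b}=s(b)\ul b$ for some sign $s(b)$.

There is an equivariant isomorphism $P^t\otimes_RP'\simeq\Hom_R(P^\#,P')$. For $P=P_b$ and $P'=P_{b'}$, this space has graded dimension $(b,b')\in\delta_{bb'}+q\Z[[q]]$. So it vanishes in negative degrees. In degree $0$ it is zero for $b\ne b'$, and for $b=b'$ it is spanned by an isomorphism, on which the involution acts by $s(b)$. This proves the first assertion of (ii).

If $s(b)=-1$, the coefficient of $\ul b$ in any bar invariant element is divisible by $q-q^{-1}$. When $\theta$ fixes no vertex, $\mathcal M$ is spanned by bar invariant monomials by Theorem 0.4 (iii), so this cannot happen. The basis is then almost orthonormal and bar invariant, and the description of the $\pm\ul b$ follows from [L1, Lemma 14.2.2].

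Finally, decompose $P_{b_1}\star P_b$ into indecomposable equivariant projectives. Let $c_\pm$ be the multiplicity of $(P_{b'},\pm\varphi_{P_{b'}})$ shifted by $k$. Then $c=c_++c_-$ and $\ul c=c_+-c_-$, which proves (iii).

\para{Remark 2.7.}
The signs $s(b)$ do occur. In type $A_1$, the simple $R(2\al)$-module has graded dimension $q+q^{-1}$. The element $x_1-x_2$ maps one graded piece onto the other, and anticommutes with $\varphi$. Hence $F\,\ul 1=\pm(q-q^{-1})\,\ul{f^{(2)}}$ and $s(f^{(2)})=-1$. This also shows that ${}_\A\M$ need not be generated by highest weight vectors when $\theta$ has fixed vertices.

\para{2.8.}
We prove Corollary 0.7. We have $\gamma^2=\sigma^2$, and $\gamma$ acts on the algebra $\V_q(\sigma^2)$ as an anti-automorphism of square $1$. It permutes the basis $\B^{\sigma^2}$, with fixed set $\B^\gamma$. Hence $\V_q(\gamma)$ is $\Ker(1+\gamma)/\operatorname{Im}(1+\gamma)$, computed in $\V_q(\sigma^2)$. Under (0.1.1), $\gamma$ corresponds to the anti-involution $\ul f_\eta^{(a)}\mapsto\ul f_{\sigma(\eta)}^{(a)}$ of ${}_{\A'}\ul\U_q^-$. It remains to apply Theorem 0.4 to $\ul X$.

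We close this section with the fact quoted in 0.2.

\begin{stmt}{Lemma 2.9}
A $\Q(q)$-algebra automorphism or anti-automorphism of $\U_q^-$ which preserves $\B$ is of the form $\sigma$ or $\sigma\circ*$, where $\sigma$ is a diagram automorphism.
\end{stmt}

\begin{proof}
Such a map preserves the span $\mathfrak m$ of $\B\setminus\{1\}$. So it permutes the elements of $\B$ in $\mathfrak m\setminus\mathfrak m^2$, which are the $f_i$. Let $\sigma$ be the resulting permutation of $I$. The only element of $\B$ of degree $2\al_i$ is $f_i^2/[2]_{q_i}$, so $q_{\sigma(i)}=q_i$. For $i\neq j$, the number $1-a_{ij}$ is the least $n$ for which the elements $f_i^kf_jf_i^{n-k}$ are linearly dependent. Hence $a_{\sigma(i)\sigma(j)}=a_{ij}$.
\end{proof}

\section{The proof of Proposition 1.10}

\para{3.1.}
In this section $\kk=\F_2(q)$ and $N=\kk\otimes_{\A'}\V_q$. By (1.4.1), $H_\nu$ is the orthogonal complement of $D_\nu$ for a nondegenerate form. This proves (a).

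Assume that $\theta(i)=i$. Then $\tau$ permutes the $i$-classes and exchanges $\ve_i$ with $\ve_i^*$. Consider a $\tau$-stable class, with $\nu_0$ and $n$ as in (1.2.2). In degree $\nu_0+d\al_i$ it has one fixed element if $\max(d,2d-n)$ is even, and none otherwise. So its fixed elements have the generating function
\begin{equation*}\tag{3.1.1}
\frac{e^{\nu_0}+(-1)^ne^{s_i\circ\nu_0}}{1-e^{2\al_i}} .
\end{equation*}
The character of $N$ is the sum of these series over the stable classes. The degrees $\nu$ with $(i,\nu)$ even come precisely from the classes with $n$ even. For these the numerator in (3.1.1) is invariant under $s_i\circ$, which proves (b).

For $n$ odd, the fixed elements have $d<n$, so their degrees $\nu$ satisfy $s_i\nu\in Q_+$. Hence, if $\langle h_i,\nu\rangle$ is odd, then $N_{\nu+2a\al_i}=0$ for all large $a$.

\para{3.2.}
To prove (c), fix $\nu$ with $H_\nu\ne0$. By (a), we also have $N_\nu\ne D_\nu$. We first show that
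\begin{equation*}\tag{3.2.1}
\langle h_i,\nu\rangle\le0\qquad\text{if the pair $(i,\nu)$ is not even.}
\end{equation*}

Suppose that $\theta(i)=i$ and $\langle h_i,\nu\rangle$ is odd. Take a nonzero $y\in H_\nu$. By 3.1 there is a least $a\ge1$ with $F_i^ay=0$. Then (1.7.1) gives $-\langle h_i,\nu\rangle=2a-1>0$.

Suppose that $\theta(i)\ne i$. By Lemma 1.3 and descending induction on $\ve_i$, every $b\in\B^\tau$ with $\ve_i(b)>0$ lies in $F_iN$. The same holds with $\theta(i)$ in place of $i$. If $\langle h_i,\nu\rangle>0$, then every $b\in\B^\tau$ of degree $\nu$ satisfies
\[
\ve_i(b)+\ve_{\theta(i)}(b)=\ve_i(b)+\ve_i^*(b)>0
\]
by (1.2.2). This would give $N_\nu=D_\nu$, a contradiction. So (3.2.1) holds.

\para{3.3.}
For $\mu\in Q_+$ put $\kappa(\mu)=\frac12(\mu,\mu)-(\rho,\mu)$, where $(\rho,\al_i)=(\al_i,\al_i)/2$. We show next that
\begin{equation*}\tag{3.3.1}
\kappa(\nu)=0 .
\end{equation*}

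On $\kk\otimes_\A{}_\A\U_q^-$ define $S(x)=q^{-\kappa(|x|)}x^*$ for homogeneous $x$. This is the braided antipode in characteristic $2$. It commutes with $\tau$, and $S(f_ix)=q^{-(\al_i,|x|)}S(x)f_i$. Write $r(x)=\sum x_{(1)}\otimes x_{(2)}$. The multiplicativity of $r$ shows that $\sum S(x_{(1)})x_{(2)}=0$ for $x=f_ix'$. By coassociativity,
\begin{equation*}\tag{3.3.2}
S(y)=\sum S(y_{(1)})\,y_{(2)}\,S(y_{(3)}).
\end{equation*}

Let $y$ be $\tau$-fixed of degree $\nu$. Group the terms of (3.3.2) according to the degrees $(\mu_1,\mu_2,\mu_3)$ of $y_{(1)},y_{(2)},y_{(3)}$. By 1.1, $\tau$ sends this group to the one with degrees $(\theta\mu_3,\theta\mu_2,\theta\mu_1)$. So the groups with $\mu_3\ne\theta\mu_1$ cancel in pairs in $N$.

If $\mu_3=\theta\mu_1$, write the corresponding component of the iterated coproduct of $y$ as
\[
\sum_{b,b'}b\otimes y_{b,b'}\otimes\tau(b'),
\]
where $b,b'\in\B$ have degree $\mu_1$. Then $\tau(y_{b,b'})=y_{b',b}$. The terms with $b\ne b'$ again cancel in pairs, and the contribution of the group to $N$ is $\sum_bS(b)\star y_{b,b}$. This lies in $D_\nu$ if $\mu_1\ne0$, and equals $y$ if $\mu_1=0$. We conclude that
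\[
q^{-\kappa(\nu)}y^*\equiv y\mod D_\nu .
\]
The map $*$ induces an involution of $N_\nu$. It preserves $D_\nu$, since $(F_iy)^*=F_{\theta(i)}y^*$. On the nonzero space $N_\nu/D_\nu$ it acts by the scalar $q^{\kappa(\nu)}$. Hence $q^{2\kappa(\nu)}=1$, and (3.3.1) follows.

\para{3.4.}
Suppose that $\nu\ne0$, and that there is no even pair $(i,\nu)$ with $\langle h_i,\nu\rangle>0$. By (3.2.1), $(\al_i,\nu)\le0$ for all $i$. Since $\nu\in Q_+$, we get $\kappa(\nu)\le-(\rho,\nu)<0$, contrary to (3.3.1). This proves (c), and Proposition 1.10.

\section{The proof of Lemma 1.8}

\para{4.1.}
Put $L=L(\mu)$, $E=E_i$, $F=F_i$, $v=q_i^2$ and $Z=\Ker E\subset L$. By 1.7, $F$ is injective on $L$ and $L=\bigoplus_{a\ge0}F^aZ$. We shall repeatedly use that the functions $a\mapsto v^{ka}$, for $k\in\Z$, are linearly independent on the set of large integers.

Let $Y$ be one of the operators $E_j,F_j$. We claim that for each homogeneous $y\in Z$ there are vectors $Y_{s,k}y\in Z$, almost all zero, such that
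\begin{equation*}\tag{4.1.1}
YF^ay=\sum_{s,k\in\Z}v^{ka}F^{a+s}\,Y_{s,k}y\qquad\text{for all large integers }a .
\end{equation*}
For $Y=F$ this is trivial, and for $Y=E$ it is (1.7.1). For $j\ne i$ we have $E_jF^a=v^{-a_{ij}a}F^aE_j$ by (0.3.1), and we expand $E_jy$ in $\bigoplus_sF^sZ$.

It remains to treat $Y=F_j$ with $j\ne i$. Put $c=-a_{ij}$. By 1.6, the Serre relation holds on $L$. For each fixed $e$, it is a linear recurrence in $a$ for the operators $F^{e-a}F_jF^a$. The characteristic roots are $v^c,v^{c-2},\dots,v^{-c}$, and they are distinct. Solving the recurrence and taking $e=a$, we obtain
\[
F_jF^a=\sum_{l=0}^{c}g_l(a)\,F^{a-l}F_jF^l\qquad(a\ge c),
\]
where each $g_l$ is a linear combination of functions $v^{ka}$. Expanding the vectors $F_jF^ly$ in $\bigoplus_sF^sZ$ proves the claim. The vectors $Y_{s,k}y$ are uniquely determined, so the $Y_{s,k}$ are homogeneous linear maps $Z\to Z$.

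\para{4.2.}
Form a direct sum of copies of $Z$,
\[
\widetilde L=\bigoplus_{a\in\frac12+\Z}F^aZ ,
\]
where $F^a$ is now a formal symbol, and $F^aZ_\nu$ has degree $\nu+2a\al_i$. Define $E_j$ and $F_j$ on $\widetilde L$ by formula (4.1.1), with $v^{1/2}=q_i$.

These operators satisfy (0.3.1). Indeed, for $y\in Z_\nu$ we have $t_j(\nu+2a\al_i)=t_j(\nu)v^{-2a_{ij}a}$. So the difference of the two sides of (0.3.1), applied to $F^ay$, has the form $\sum v^{ka}F^{a+s}y_{s,k}$. Here the vectors $y_{s,k}\in Z$ are independent of $a$, and the same expression is valid in $L$ for large integers $a$. It vanishes there, so all $y_{s,k}$ are zero.

By construction (1.7.1) holds in $\widetilde L$. For $a\in\frac12+\Z$, its coefficient vanishes exactly when $2a=1-\langle h_i,\nu\rangle$. In that case $F^aZ_\nu$ has degree $s_i\circ\nu$. Hence
\begin{equation*}\tag{4.2.1}
\dim(\widetilde L_{s_i\circ\nu}\cap\Ker E)=\dim Z_\nu=\partial_i(L,\nu).
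\end{equation*}

\para{4.3.}
Let $\phi$ be the generator of $L$, and put $\phi'=F^a\phi\in\widetilde L$ with $2a=1-\langle h_i,\mu\rangle$. This vector has degree $s_i\circ\mu$ and is killed by $E$. It is also killed by $E_j$ for $j\ne i$, because $E_jF^e\phi=0$ in $L$ for all integers $e\ge0$.

The subspace $L'$ generated by $\phi'$ under all the operators is therefore a quotient of $\Delta(s_i\circ\mu)$, and it has $L(s_i\circ\mu)$ as a quotient. The numbers $\partial_i$ are additive in exact sequences, and nonnegative at even pairs. Using 1.7 and (4.2.1), we obtain
\[
\partial_i(L(s_i\circ\mu),s_i\circ\nu)\le\partial_i(L',s_i\circ\nu)\le\partial_i(L(\mu),\nu).
\]
Replacing $\mu,\nu$ by $s_i\circ\mu,s_i\circ\nu$ gives the opposite inequality. This proves Lemma 1.8.

\end{document}
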